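\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ej}[teo]{Example}
\theoremstyle{definition}
\newtheorem{mydef}[teo]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cgon}{cov.gon}
\DeclareMathOperator{\cgen}{cov.gen}
\DeclareMathOperator{\irr}{irr}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}

\title[Curves covering a Brill--Noether variety]{Genus and gonality of the curves that cover a Brill--Noether variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

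\begin{document}

\begin{abstract}
Let $C$ be a very general curve of genus $g$ whose Brill--Noether variety $W^r_d(C)$ has dimension $\rho\ge1$. We show that a curve through a general point of $W^r_d(C)$ has class at least a Castelnuovo number times the minimal class. For pencils, the formula for the genus of the Brill--Noether curve becomes the case of equality in a bound valid for every $\rho$. For all fixed $r,\rho\ge1$ we find the order of growth of the least genus and the least gonality of such a curve, and of the degree of irrationality of $W^r_d(C)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a very general smooth complex projective curve of genus $g$, and let $W=W^r_d(C)$ be the locus of line bundles of degree $d$ with more than $r$ independent sections. Set
$$m=r+1,\qquad n=g-d+r,\qquad \rho=g-mn.$$
We assume $\rho\ge1$, so that $W$ is irreducible of dimension $\rho$. Serre duality exchanges $m$ and $n$, and if one of them is $1$ then $W$ is birational to a symmetric product of $C$. We therefore take $2\le m\le n$. The Castelnuovo number
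$$N=N(m,n)=(mn)!\prod_{i=0}^{m-1}\frac{i!}{(n+i)!}$$
counts the standard tableaux on an $m\times n$ rectangle. For $m=2$ it is the Catalan number $\mathfrak c_n$.

When $\rho=1$, the curve $W$ has genus $1+\frac{mn}{m+n}gN$, by Pirola \cite{Pir} and Eisenbud--Harris \cite{EH87}. Castorena, L\'opez Mart\'in and Teixidor i Bigas \cite{CLT} used chains of elliptic curves to recover the value $1+\frac{2a(2a+1)}{a+2}\mathfrak c_a$ for pencils in genus $2a+1$, and proved that $W$ has gonality $6$ when $g=5$. The genus computation was extended to all $r$, with ramification at two points, in \cite{CLPT}, and to Euler characteristics in any dimension in \cite{CP,ACT}. Gonality in higher dimension has been studied for symmetric products \cite{BP}, and the degree of irrationality of a Jacobian is at most $2^g$ \cite{MR}.

In this note we treat both invariants of \cite{CLT} when $\rho$ is arbitrary. Let $\cgen(W)$ and $\cgon(W)$ be the least genus and the least gonality of the normalization of an irreducible curve through a very general point of $W$. Let $\irr(W)$ be the least degree of a dominant rational map $W\dashrightarrow\PP^\rho$. For $\rho=1$ the first number is the genus of $W$, and the other two are its gonality. For pencils we prove
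\begin{equation}\label{eq:pencils}
\cgen\big(W^1_d(C)\big)\ \ge\ 1+\frac{g(g-1)}{d}\,\mathfrak c_{g-d+1}.
\end{equation}
Equality holds when $\rho=1$, and this is the formula of \cite{CLT}. For all $g,r,d$ as above we prove
\begin{gather}
1+\tfrac12\,mgN\ \le\ \cgen(W)\ \le\ m^{4\rho}gN,\label{eq:genus}\\
m^{-7\rho-m}N\ \le\ \cgon(W)\ \le\ \irr(W)\ \le\ m^{4\rho}N\label{eq:gon}
\end{gather}
(Theorems \ref{genus} and \ref{gonality}). Hence, for any fixed $r$ and $\rho$, both $\cgon(W)$ and $\irr(W)$ have order $(r+1)^gg^{-r(r+2)/2}$, and $\cgen(W)$ is larger by a factor of order $g$. Whenever $\rho/g\to0$, with $r$ free to vary, all three are $N^{1+o(1)}$. The bounds do not determine the exponential rate when $\rho$ is proportional to $g$ (see Remark \ref{open}).

The plan of the proof is the one that Chen, Church and Zhao \cite{CCZ} used for complete intersections. One bounds the degree of a covering curve by breaking it in a degeneration, and then turns degrees into gonality with multiplier ideals. Two degenerations make this possible here. An elliptic tail forces a covering curve to break according to the branching rule for Young tableaux. A rational component attached at $r+1$ points replaces $W$ by a divisor in a larger Brill--Noether variety, and this step can be repeated. Points are then separated by Helmke's method \cite{Hel,GL}.

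\section{Elliptic tails and the genus of a covering curve}

Degeneration to curves with elliptic components goes back to Eisenbud and Harris \cite{EH86}, and its relation to tableaux is worked out in \cite{CLT,CLPT}. We remove one elliptic curve at a time, so we need Brill--Noether loci with a marked point.

For a partition $\lambda$, let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. Put $j_i=i-\lambda_i$ for $i\ge1$, and
$$W^\lambda(C,p)=\{L\in\Pic^{g-1}(C)\mid h^0(L(j_ip))\ge i\text{ for all }i\}.$$
For the rectangle $\lambda=(n^m)$ this is a translate of $W^r_d(C)$. We call $i$ a \emph{corner} if $\lambda_i>\lambda_{i+1}$, and then write $\lambda^i$ for $\lambda$ with the last box of row $i$ removed. For $\lambda\neq\emptyset$ we have $f^\lambda=\sum f^{\lambda^i}$, where the sum is over the corners.

We use the following known facts about a very general pointed curve $(C,p)$. For the first two see \cite{EH86,COP,Oss,Pfl}.
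\begin{enumerate}
\item[(A)] $W^\lambda(C,p)$ is empty if $|\lambda|>g$. Otherwise it has pure codimension $|\lambda|$ and class $f^\lambda\theta^{|\lambda|}/|\lambda|!$. It is irreducible if $|\lambda|<g$.
\item[(B)] The variety of linear series $G^r_d(C)$ is smooth of dimension $\rho$, and irreducible if $\rho\ge1$. The subscheme of series with vanishing sequence exactly $a_0<\dots<a_r$ at $p$ is empty or smooth of codimension $\sum(a_i-i)$.
\item[(C)] Every curve $Z$ in the Jacobian has class $e(Z)\,\theta^{g-1}/(g-1)!$, where $e(Z)=(\theta\cdot Z)/g$ is a positive integer.
\end{enumerate}
Fact (C) follows from hard Lefschetz, because the N\'eron--Severi group is $\mathbb Z\theta$ and the minimal class $\theta^{g-1}/(g-1)!$ is indivisible.

\begin{mydef}\label{tail}
An \emph{elliptic tail family} is a family $\cC\to T$ of curves of genus $g$ over a smooth irreducible curve, with smooth total space and a section $P$, of the following kind. The fiber over $0\in T$ is obtained from a very general pointed curve $(C',p')$ of genus $g-1$ and an elliptic curve $E$ by gluing $p'$ to $q\in E$. The point $p=P(0)$ lies on $E$, and $p-q$ is not torsion. The other fibers are smooth, and the very general one is a very general pointed curve.
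\end{mydef}

Such a family is given by a curve in $\overline{\mathcal M}_{g,1}$ that contains a very general point and crosses the boundary transversally at $(C'\cup E,p)$.

\begin{teo}\label{genus}
Let $2\le m\le n$ and $\rho\ge1$. Every irreducible curve $Z\subset W$ through a general point has $e(Z)\ge N$. The inequalities \eqref{eq:genus} hold. If $r=1$ then \eqref{eq:pencils} holds, with equality when $\rho=1$.
\end{teo}

We first describe the limit of $W^\lambda$ in an elliptic tail family, for $1\le|\lambda|\le g-2$. Let $\mathcal P\to T$ be the Picard scheme of degree $g-1$, where the degrees on $C'$ and $E$ are $g-2$ and $1$. It is smooth and projective over $T$. Its special fiber is $\Pic^{g-2}(C')\times E$, where $(L',y)$ stands for the pair $(L',\cO_E(y))$. The class $\theta$ specializes to $\theta'+\theta_E$. Let $\cW\subset\mathcal P$ be the closure of the locus $W^\lambda$ of the generic fiber. We abbreviate $W^\mu(C',p')$ to $W^\mu(C')$.

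Let $\cL$ be a Poincar\'e bundle and put $M_j=\cL(jP+(j+1)E)$. At the point $(L',y)$, its restrictions to $C'$ and $E$ are $L'((j+1)p')$ and $\cO_E(y+jp-(j+1)q)$. The second has degree zero and is trivial for exactly one point $y=y_j$. The points $y_j$ are distinct. On the special curve we therefore have
\begin{equation}\label{eq:h0}
h^0(M_j)=\begin{cases}h^0(L'(jp'))&\text{if }y\ne y_j,\\ h^0(L'((j+1)p'))&\text{if }y=y_j.\end{cases}
\end{equation}

\begin{lema}\label{fiber}
The special fiber $\cW_0$ satisfies
$$W^\lambda(C')\times E\ \subset\ \cW_0\ \subset\ \big(W^\lambda(C')\times E\big)\ \cup\bigcup_{i\text{ a corner}}W^{\lambda^i}(C')\times\{y_{j_i}\}.$$
\end{lema}

\begin{proof}
By semicontinuity, $h^0(M_{j_i})\ge i$ on all of $\cW$. Let $(L',y)\in\cW_0$. If $y$ is none of the $y_{j_i}$, then \eqref{eq:h0} gives $L'\in W^\lambda(C')$. If $y=y_{j_i}$, we obtain all the conditions defining $W^\lambda(C')$ except the $i$th, which is weakened to $h^0(L'((j_i+1)p'))\ge i$. When $i$ is a corner, these are the conditions defining $W^{\lambda^i}(C')$. When it is not, $j_{i+1}=j_i+1$, and the $i$th condition follows from the next one. This proves the second inclusion.

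By (A), the cycle $\cW_0$ has class $f^\lambda(\theta'+\theta_E)^{|\lambda|}/|\lambda|!$. Its product with $\theta_E$ is not zero, so some component of $\cW_0$ dominates $E$. That component lies in $W^\lambda(C')\times E$, which is irreducible of the same dimension.
\end{proof}

The next lemma plays the role of the breaking lemma of \cite{CCZ}.

\begin{lema}\label{branch}
Let $(T',0')\to(T,0)$ be a finite map of smooth irreducible curves. Let $Z_0$ be the fiber over $0'$ of a closed irreducible surface in $\cW\times_TT'$ that dominates $T'$. Suppose that $Z_0$ contains $\{L'\}\times E$, where $L'\in W^\lambda(C')$ lies in no $W^\mu(C')$ with $\mu\supsetneq\lambda$. Then, for every corner $i$, some component of $Z_0$ passes through $(L',y_{j_i})$ and lies in $W^{\lambda^i}(C')\times\{y_{j_i}\}$.
\end{lema}

\begin{proof}
Write $j=j_i$ and $M=M_j$. Since $j_{i+1}\ge j+2$, the hypothesis on $L'$ gives
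$$h^0(L'((j-1)p'))=i-1,\qquad h^0(L'(jp'))=h^0(L'((j+1)p'))=i.$$
Let $\cZ$ be the normalization of the surface. Choose an irreducible curve $F\subset\cZ$ over $\{L'\}\times E\subset Z_0$, and a point $z\in F$ over $(L',y_j)$. Let $\Sigma\subset\cZ$ be the preimage of $\Pic^{g-2}(C')\times\{y_j\}$. By Lemma \ref{fiber}, it suffices to show that $z$ is not an isolated point of $\Sigma$. Suppose that it is.

We have $h^0(M)\ge i$ on $\cZ$, with equality at $z$ by \eqref{eq:h0}. So $h^0(M)$ is constant near $z$, and sections over $z$ extend by Grauert's theorem. We can thus choose a neighborhood $U$ of $z$ with $U\cap\Sigma=\{z\}$, and a section $\sigma$ of $M$ on $\cC\times_TU$, such that at $z$
$$\sigma|_{C'}\in H^0(L'(jp'))\setminus H^0(L'((j-1)p')).$$

Put $U^*=U\setminus\{z\}$, and let $U_0^*$ be its scheme-theoretic fiber over $0\in T$. At each point of $U_0^*$ the bundle $M|_E$ has no cohomology. Hence $\sigma$ vanishes on the scheme $E\times U_0^*$, and over $U^*$ it is a section of $M(-E)$. As such, its value $\sigma(P)$ along $P$ is a section of a line bundle on $U^*$. Since $U$ is a normal surface, $\sigma(P)$ extends regularly over $z$.

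Now approach $z$ along a branch of $F$, still regarding $\sigma$ as a section of $M(-E)$. Its restriction to $C'$ is a family in $H^0(L'((j+1)p'))=H^0(L'(jp'))$ that is regular at $z$. By the choice of $\sigma$, its value at the node has a nonzero limit.

On $E$ the bundle $M(-E)$ has degree one. So $\sigma|_E=\phi\tau$, where $\tau$ generates the direct image of this bundle near $z$ and $\phi$ is a meromorphic function on the branch. At $z$ the bundle is $\cO_E(q)$. Thus $\tau(q)$ tends to zero and $\tau(p)$ does not. As $\phi\tau(q)$ is the value at the node, $\phi$ has a pole at $z$. Then $\sigma(P)=\phi\tau(p)$ has a pole as well, a contradiction.
\end{proof}

\begin{prop}\label{class}
Let $(C,p)$ be very general and $|\lambda|<g$. The irreducible curves $Z\subset W^\lambda(C,p)$ with $e(Z)<f^\lambda$ lie in a proper closed subset.
\end{prop}

\begin{proof}
If $\lambda=\emptyset$ this follows from (C), and if $|\lambda|=g-1$ it follows from (A). For $1\le|\lambda|\le g-2$ we use induction on $g$, in an elliptic tail family. Suppose that the curves with $e(Z)=e$ are dense in the very general fiber of $\cW$. We must show that $e\ge f^\lambda$.

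Curves of bounded degree are parametrized by a relative Chow variety that is projective over $T$. So there is an irreducible family of cycles, proper over $T$, whose general member is one of these curves and which covers all of $\cW$. Take a general point $(L',y)$ of $W^\lambda(C')\times E$; it lies on $\cW$ by Lemma \ref{fiber}. Join a member of the family through this point to a general member by an irreducible curve. This gives a base change and a surface as in Lemma \ref{branch}, with special cycle $Z_0\ni(L',y)$ of class
$$e\,\frac{\theta'^{\,g-1}}{(g-1)!}+e\,\frac{\theta'^{\,g-2}}{(g-2)!}\,\theta_E.$$
The push-forward $Z'$ of $Z_0$ to $\Pic^{g-2}(C')$ has $e$ times the minimal class. Hence $e$ is at least the sum of the numbers $e(\cdot)$ over the components of $Z'$.

If some component of $Z'$ through $L'$ lies in $W^\lambda(C')$, then $e\ge f^\lambda$ by induction. Assume that none does. The component of $Z_0$ through $(L',y)$ lies in $W^\lambda(C')\times E$, so it must be $\{L'\}\times E$. By Lemma \ref{branch}, for each corner $i$ the cycle $Z'$ has a component $Z_i'\subset W^{\lambda^i}(C')$ through $L'$. These components are distinct, because $W^{\lambda^i}(C')\cap W^{\lambda^{i'}}(C')=W^\lambda(C')$ for $i\ne i'$.

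By induction, the curves in $W^{\lambda^i}(C')$ with $e(\cdot)<f^{\lambda^i}$ lie in a proper closed subset $B_i$. Now $W^\lambda(C')$ is an irreducible divisor in the irreducible variety $W^{\lambda^i}(C')$, and $L'$ is general in it. So the only component of $B_i$ that can contain $L'$ is $W^\lambda(C')$ itself. Therefore $Z_i'\not\subset B_i$, and
$$e\ \ge\ \sum_i e(Z_i')\ \ge\ \sum_i f^{\lambda^i}=f^\lambda.\qedhere$$
\end{proof}

To pass from classes to genera we work on $G=G^r_d(C)$, which is smooth and birational to $W$. Normalize the Poincar\'e bundle $\cL$ on $G\times C$ so that its restrictions $\cL_q$ to $G\times\{q\}$ are numerically trivial. Let $\cV$ be the tautological bundle of rank $m$, and put $H=c_1(\cV^\vee)$. The class $H$ is ample, since $G$ lies in a Grassmann bundle of subspaces of a Picard bundle whose dual is ample \cite[VII.2]{ACGH}.

\begin{lema}\label{numbers}
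We have $K_G\equiv(n-m)H+m\theta$, and
$$\theta H^{\rho-1}\le gH^\rho,\qquad H^\rho\le m^{3\rho}N.$$
\end{lema}

\begin{proof}
Let $\pi$ be the projection of $G\times C$ to $G$. The description of $G$ as a zero locus in the Grassmann bundle shows that its tangent bundle has class $\cO^{\oplus g}+\cV^\vee\otimes(R\pi_*\cL-\cV)$ in K-theory. As $R\pi_*\cL$ has rank $m-n$ and first Chern class $-\theta$, this gives $K_G$.

Let $\lambda=(n^m)$, and let $\kappa$ range over partitions with at most $m$ rows. The Schur class $s_\kappa(\cV^\vee)$ is the class of the series with ramification $\kappa$ at a general point, and it pushes forward to the class of $W^{\lambda+\kappa}$ (cf.\ \cite{HT}). Since $H^j=\sum_{|\kappa|=j}f^\kappa s_\kappa(\cV^\vee)$, fact (A) gives
\begin{equation}\label{eq:H}
H^\rho=\sum_{|\kappa|=\rho}f^\kappa f^{\lambda+\kappa},\qquad \theta H^{\rho-1}=g\sum_{|\kappa|=\rho-1}f^\kappa f^{\lambda+\kappa}.
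\end{equation}
Adding a box to the first row of $\kappa$ proves the first inequality.

For the second, recall that $f^\mu=|\mu|!\prod_{i<j}(l_i-l_j)/\prod l_i!$, where $l_i=\mu_i+m-i$. For $|\kappa|=\rho$ this gives $f^{\lambda+\kappa}\le N s_\kappa(1^m)(g/n)^\rho$. Also $\sum f^\kappa s_\kappa(1^m)=m^\rho$. If $\rho\le mn$, it follows that $H^\rho\le(2m^2)^\rho N\le m^{3\rho}N$. If $\rho>mn$, use instead $\sum f^\kappa\le m^\rho$ and $f^{\lambda+\kappa}\le m^g\le m^{2\rho}$.
\end{proof}

For $q_0,\dots,q_r\in C$, let $[q_0,\dots,q_r]$ be the determinant of the evaluation map $\cV\to\bigoplus\cL_{q_i}$. We call it a \emph{bracket}. It is a section of a line bundle of numerical class $H$, and a general bracket is nonzero at any given point of $G$. For an $(r-1)$-tuple $Q$ of points, the \emph{cross-ratio}
$$\frac{[Q,a,b]\,[Q,c,c']}{[Q,a,c]\,[Q,b,c']}$$
is a quotient of two sections of one line bundle of class $2H$.

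\begin{lema}\label{coords}
Let $\ell=(L,V)\in G$ be base point free. There are $\rho$ brackets whose divisors meet transversally at $\ell$. There are also $\rho$ cross-ratios that form local coordinates at $\ell$.
\end{lema}

\begin{proof}
Let $(L_\epsilon,V_\epsilon)$ be a first-order deformation of $\ell$ that is tangent to every bracket divisor through $\ell$. Choose general points $q_1,\dots,q_r$. Let $\sigma_\epsilon\in V_\epsilon$ generate the sections vanishing at them. Its reduction $\sigma$ is a general element of $V$, so its divisor $D$ is reduced. For each further point $q_0$ of $D$, the bracket $[q_0,\dots,q_r]$ vanishes on the deformation, so $\sigma_\epsilon$ vanishes at $q_0$. Thus the divisor of $\sigma_\epsilon$ is constant. It follows that $L_\epsilon$ is the trivial deformation, and that $\sigma_\epsilon$ is a multiple of $\sigma$. Such sections $\sigma$ span $V$, so $V_\epsilon$ is trivial too. This proves the first assertion.

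In each bracket just used, evaluation at $q_0$ on $V$ is a nonzero combination of the evaluations at $q_1,\dots,q_r$. Reorder these points so that $q_r$ occurs in the combination. Take $Q=(q_1,\dots,q_{r-1})$, $a=q_r$, $b=q_0$, and general $c,c'$. The other three brackets in the cross-ratio are then nonzero at $\ell$, so the cross-ratio is a local equation for the divisor of $[q_0,\dots,q_r]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
The bound $e(Z)\ge N$ is Proposition \ref{class} for the rectangle. Let $Z$ pass through a very general point. Let $\tilde Z\to G$ be its normalization, of genus $\gamma$. It moves in a covering family, so its normal sheaf is generically generated by global sections. Hence
\begin{equation}\label{eq:adj}
2\gamma-2\ \ge\ K_G\cdot\tilde Z=(n-m)\,H\cdot\tilde Z+mg\,e(Z).
\end{equation}
This gives the lower bound in \eqref{eq:genus}.

Series with a base point form a locus of dimension at most $\rho-r$, so the general series on $\tilde Z$ has none. If $r=1$, the evaluation section of $\cV^\vee\otimes\cL$ on $\tilde Z\times C$ therefore has finitely many zeros. As $c_1(\cL)^2=-2\,\theta\cdot\tilde Z$, we get
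$$0\le c_2(\cV^\vee\otimes\cL)=d\,H\cdot\tilde Z-2g\,e(Z).$$
Substituting in \eqref{eq:adj} and using $d+n-2=g-1$, we find $\gamma-1\ge g(g-1)e(Z)/d$. This is \eqref{eq:pencils}. If $\rho=1$, then $\tilde Z=G$, no series has a base point, and $e(Z)=N$. So every inequality used is an equality.

For the upper bound, consider a point of $G$ together with $\rho-1$ brackets whose divisors meet transversally there. The variety of such data is smooth over $(C^m)^{\rho-1}$, and it dominates $G$ by Lemma \ref{coords}. It still dominates $G$ when we restrict to general brackets, which cut out a curve $Y$. Thus a general point of $G$ lies on a generically reduced component $Z$ of such a $Y$. We have $\omega_Z\subset\omega_Y|_Z$, and $\omega_Y$ has the ample class $K_G+(\rho-1)H$. By Lemma \ref{numbers},
$$2p_a(Z)-2\le(n-m+\rho-1)H^\rho+m\,\theta H^{\rho-1}\le(m+1)g\,m^{3\rho}N.$$
Therefore $p_a(Z)\le m^{4\rho}gN$.
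\end{proof}

\section{Gonality of a covering curve}

The covering gonality is a birational invariant, and $\cgon\le\irr$ because $\PP^\rho$ is covered by lines. We bound it from below through the Cayley--Bacharach property \cite[\S1]{BDELU}, which is a consequence of the residue theorem. Let a smooth projective variety $Y$ be covered by curves of gonality $k$, and let $\Gamma\subset Y$ be a general fiber of the gonal map of a general such curve. Then every section of $K_Y$ that vanishes at all but one of the $k$ points of $\Gamma$ vanishes at the last one.

\begin{teo}\label{gonality}
Let $2\le m\le n$ and $\rho\ge1$. For every integer $h$ with $1\le h<n$,
\begin{equation}\label{eq:fine}
\frac{N(m,n-h)}{2}\Big(\frac{h}{2(\rho+h)}\Big)^{\rho+h}\le\ \cgon(W)\ \le\ \irr(W)\ \le\ 2^\rho H^\rho.
\end{equation}
In particular, the inequalities \eqref{eq:gon} hold.
\end{teo}

We will specialize $W$ to a complete intersection of $h$ divisors in a model of another Brill--Noether variety. The rank $r\ge1$ stays fixed while $g$ and $d$ change. In the next definition and the three lemmas after it, any $n\ge1$ and $\rho\ge1$ are allowed.

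\begin{mydef}
Let $\PP(\cV)$ be the variety of pairs $(\ell,D)$ with $\ell\in G^r_d(C)$ and $D\in\ell$. For $0\le s<\rho+r$ and very general points $q_1,\dots,q_s\in C$, put
$$S(g,d,s)=\{(\ell,D)\in\PP(\cV)\mid D\ge q_1+\dots+q_s\}.$$
Let $\xi$ be the class of the divisor $\{D\ge q\}$. It is the pull-back of an ample class on the symmetric product $C_d$.
\end{mydef}

\begin{lema}\label{secant}
Let $S=S(g,d,s)$.
\begin{enumerate}
\item[(a)] $S$ is smooth and irreducible of dimension $\rho+r-s$, and $\xi$ is nef and big on it.
\item[(b)] If $s\ge r$, then at a general point of $S$ any $r$ of the $q_i$ impose independent conditions on $\ell$.
\item[(c)] A given dense open subset of $\PP(\cV)$ meets $S$ when the $q_i$ are general.
\end{enumerate}
In particular $S(g,d,r)$ is birational to $W^r_d(C)$.
\end{lema}

\begin{proof}
First let all the $q_i$ coincide with a very general point $p$. Then $S$ is nonempty, by (A) for the partition $(n+s-r,n^{m-1})$ if $s\ge r$, and trivially if $s<r$.

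Taylor expansion at $p$ defines, locally on $G$, a map to the Grassmannian $\mathrm{Gr}$ of $m$-planes in $\mathbb C[z]/(z^{d+1})$. By (B) this map is transverse to the Schubert cells, which are the orbits of a Borel group $\mathbf B$. So $\mathbf B\times G\to\mathrm{Gr}$ is smooth. The scheme $S$ is the pull-back to $G$ of the smooth irreducible $\mathbf B$-variety
$$\Omega=\{(V,[\sigma])\mid\sigma\in V,\ \operatorname{ord}_z\sigma\ge s\},$$
which has dimension $\dim\mathrm{Gr}+r-s$. Hence $\mathbf B\times S\to\Omega$ is smooth, and $S$ is smooth of dimension $\rho+r-s$. If $s\ge r$, its general point has vanishing sequence $(0,\dots,r-1,s)$, so $rp$ imposes independent conditions.

Now let the points vary. The schemes $S$ form a proper family over $C^s$, locally defined by $s$ equations in $\PP(\cV)\times C^s$. It is therefore smooth and surjective over a neighborhood of $(p,\dots,p)$. So the general $S$ is smooth of the stated dimension, and the open condition in (b) holds at some point of it.

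The total space of this family has dimension $\rho+r$ and is quasi-finite over $\PP(\cV)$. By a dimension count, every component of a general $S$ meets a given dense open subset of $\PP(\cV)$. This proves (c). Taking the open set of complete series, we see that $S\to C_d$ is generically finite, so $\xi$ is nef and big.

Finally, $S(g,d,0)=\PP(\cV)$ is irreducible. Each $S(g,d,s)$ is a nef and big divisor in $S(g,d,s-1)$, which has dimension at least two. So it is connected, and hence irreducible.
\end{proof}

Replacing $(g,d)$ by $(g-r,d-r+1)$ lowers $n$ by one and raises $\rho$ by one. The two varieties in the next lemma therefore have the same dimension.

\begin{lema}\label{special}
If $n\ge2$ and $r\le s<\rho+r$, then
$$\cgon S(g,d,s)\ \ge\ \cgon S(g-r,d-r+1,s+1).$$
\end{lema}

\begin{proof}
Let $C'$ be very general of genus $g-r$, with very general points $p_0,\dots,p_r$ and $q_{r+1},\dots,q_s$. Let $S'$ be the variety on the right, defined by these $s+1$ points. Attach a smooth rational curve $R$ to $C'$ at $p_0,\dots,p_r$, and choose further points $q_1,\dots,q_r$ on $R$. The result $C_0$ is a stable $s$-pointed curve of genus $g$. Deform it over a smooth curve $T$ to a very general one.

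Consider the relative Picard scheme of degree $d$, with degrees $d-r+1$ on $C'$ and $r-1$ on $R$. Over it, let $\mathcal S$ be the scheme of triples $(L,V,[\sigma])$, where $V\subset H^0(L)$ has dimension $m$ and $\sigma\in V$ vanishes at $q_1,\dots,q_s$. Choose a relative divisor $A$ of large degree on both components, away from the nodes and the marked points. Then $\mathcal S$ is locally defined by $m\deg A+s$ equations in a flag bundle of the direct image of $\cL(A)$. Thus each component of $\mathcal S$ has dimension at least $\rho+r-s+1$.

Let $U\subset\mathcal S_0$ be the open set where $V\to H^0(R,L)$ is onto. The bundle $L|_R$ has degree $r-1$. So $\sigma$ vanishes on $R$, and a section on $C_0$ is determined by its restriction to $C'$. Restriction therefore defines a morphism $U_{\mathrm{red}}\to S'$. We claim that it is a bijection onto the open set $U'$ where any $r$ of $p_0,\dots,p_r$ impose independent conditions. This set is dense by Lemma \ref{secant}(b).

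Indeed, the image of $H^0(R,\cO(r-1))$ in the sum of the fibers at the $r+1$ nodes is a hyperplane whose equation has no zero coefficient. A point of $S'$ lies in $U'$ exactly when the same holds for the image of $V$. In that case there is exactly one gluing at the nodes, up to a common scalar, that matches the two hyperplanes. This proves the claim.

So $U$ has dimension $\rho+r-s$, and it has a component $U_1$ birational to $S'$. By the dimension bound, $U_1$ lies in a component of $\mathcal S$ that dominates $T$. The very general fiber of that component is $S(g,d,s)$. Compactify it over $T$, and specialize a covering family of curves of gonality $k$ as a family of stable maps. A general point of $U_1$ lies on the image of a noncontracted component of some limit, and this image is contained in $\overline{U_1}$. The normalization of any component of a limit of $k$-gonal curves has gonality at most $k$, by admissible covers. Hence $\cgon(S')\le k$.
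\end{proof}

Let $X=S(g,d,r)$. Let $X^\circ\subset X$ be the open set of pairs $(\ell,D)$ that satisfy the following conditions: $\ell$ is complete, $D$ is reduced, $q_1,\dots,q_r$ impose independent conditions on $\ell$, and $\cO(D)$ is outside the closed subset given by Proposition \ref{class}.

\begin{lema}\label{degree}
Every irreducible subvariety $Z\subset X$ of dimension $j\ge1$ that meets $X^\circ$ satisfies $\xi^j\cdot Z\ge N(m,n)/2$.
\end{lema}

\begin{proof}
Take $(\ell,D)\in Z\cap X^\circ$. This is the only point of $X$ with divisor $D$, and $D$ is reduced. So some point $q\in D$ does not belong to all the divisors parametrized by $Z$. If $j>1$, requiring the divisor to contain $q$ cuts out a subvariety of dimension $j-1$ through $(\ell,D)$. Its degree is at most that of $Z$, because $\xi$ is nef. We may therefore assume that $Z$ is a curve.

The map $X\to W^r_d(C)$ does not contract $Z$, so $\theta\cdot Z\ge gN(m,n)$ by Proposition \ref{class}. Subtracting $q_1+\dots+q_r$ from the divisors maps $Z$ to $C_{g-n}$, and its image is not contained in the diagonal. The diagonal has class $2((2g-n-1)\xi-\theta)$ by \cite[VIII.5]{ACGH}. Thus $2g\,\xi\cdot Z\ge\theta\cdot Z$.
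\end{proof}

The last lemma is a version of Helmke's induction \cite{Hel}; for several points see also \cite[\S3]{GL}. We include a proof, since we need the dependence on the degrees of subvarieties. The terminology is that of \cite{Laz}, and we use two results on a smooth projective variety $X$ of dimension $\delta$ with an effective $\mathbb Q$-divisor $\Delta$.
\begin{enumerate}
\item[(D)] If $(X,\Delta)$ is log canonical at $x$, then every log canonical center through $x$ has multiplicity at most $2^\delta$ at $x$. This is a weak form of \cite[Theorem 4.3]{Hel}.
\item[(E)] For nonzero ideals $\mathfrak a,\mathfrak b$, the multiplier ideals satisfy Takagi's formula \cite[Corollary 2]{JM}
$$\mathcal J(\Delta;(\mathfrak a+\mathfrak b)^c)=\sum_{c_1+c_2=c}\mathcal J(\Delta;\mathfrak a^{c_1}\mathfrak b^{c_2}).$$
\end{enumerate}

\begin{lema}\label{separate}
Let $X$ be a smooth projective variety of dimension $\delta$, let $A$ be an ample $\mathbb Q$-divisor, and let $\Gamma\subset X$ be a set of $k$ points. Suppose that $A^j\cdot Z>2^\delta k$ for every irreducible subvariety $Z$ of dimension $j\ge1$ that meets $\Gamma$. Then, for $0<\eta<1$, there is an effective $\mathbb Q$-divisor $\Delta\equiv\alpha A$ with $\alpha<\delta+\eta$, whose non-klt locus contains $\Gamma$ and has an isolated point in $\Gamma$.
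\end{lema}

\begin{proof}
For an effective $\Delta\equiv\alpha A$, let $\Gamma_\Delta$ be the set of points of $\Gamma$ where $(X,\Delta)$ is log canonical. For $x\in\Gamma_\Delta$, let $b_x(\Delta)$ be the log canonical threshold of $\fm_x$ with respect to $(X,\Delta)$. Call $\Delta$ \emph{good} if it is not klt at any point of $\Gamma$, the set $\Gamma_\Delta$ is nonempty, and
$$\alpha+b_x(\Delta)<\delta+\eta\qquad\text{for all }x\in\Gamma_\Delta.$$

Good divisors exist. Since $A^\delta>k$, some effective $\Delta_0\equiv A$ has multiplicity at least one at each point of $\Gamma$. Let $c$ be the largest of its log canonical thresholds at these points. Blowing up $x\in\Gamma_{c\Delta_0}$ shows that $b_x(c\Delta_0)\le\delta-c$, so $c\Delta_0$ is good.

Given a good $\Delta$, let $Z$ be the union of the components of its non-klt locus that meet $\Gamma_\Delta$. Each is a log canonical center. If one of them is a point, we are done. Otherwise we construct a good divisor for which $Z$ has smaller dimension.

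\emph{An auxiliary divisor.} For $x\in\Gamma_\Delta$, let $I_x$ be the ideal of one component of $Z$ through $x$. Fix an integer $u_0$ and, for each component $Z_i$, a section of $u_0A$ that vanishes on the other components but not on $Z_i$. Let $u>\delta+1$ be large and divisible. By (D) and the hypothesis, $(u-u_0)A$ has a nonzero section on $Z_i$ that vanishes to order $u$ at each point of $Z_i\cap\Gamma_\Delta$. Lift it to $X$ and multiply it by the fixed section. Sum over $i$, and add a general section of $uA$ vanishing on $Z$.

We obtain a section of $uA$ that lies in $I_x+\fm_x^u$ for every $x\in\Gamma_\Delta$ and vanishes on no component of $Z$. It is general in a linear system that is free outside $Z$. Let $u\Delta'$ be its divisor.

\emph{A threshold.} Fix $x\in\Gamma_\Delta$ and put $b=b_x(\Delta)$. We claim that the log canonical threshold $c$ of $I_x+\fm_x^u$ with respect to $(X,\Delta)$ is at most $b/u$. For $0<\epsilon<1$, the ideal $\mathcal J((1-\epsilon)\Delta;(I_x+\fm_x^u)^{(1-\epsilon)c})$ is trivial at $x$. By (E), so is $\mathcal J((1-\epsilon)\Delta;I_x^{c_1}\fm_x^{uc_2})$ for some $c_1+c_2=(1-\epsilon)c$. A log canonical place over the chosen component gives $c_1=O(\epsilon)$. A divisor computing $b$ gives $uc_2\le b+O(\epsilon)$. Letting $\epsilon\to0$ proves the claim.

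Let $v$ be a divisorial valuation centered at $x$ that computes this threshold, and put $w=v(I_x+\fm_x^u)/u>0$. Writing $a_\Delta$ for the log discrepancy, we have
\begin{equation}\label{eq:val}
a_\Delta(v)\le bw,\qquad v(\Delta')\ge w,\qquad v(\fm_x)\ge w.
\end{equation}

\emph{The new divisor.} Take a small rational $\epsilon>0$. Put $\Delta_1=(1-\epsilon)\Delta+c'\Delta'$, where $c'$ is the least number for which $\Delta_1$ is not klt at any point of $\Gamma_\Delta$. At the points of $\Gamma\setminus\Gamma_\Delta$, the divisor $\Delta_1$ is still not log canonical. So $\Gamma_{\Delta_1}$ is a nonempty subset of $\Gamma_\Delta$. For $x\in\Gamma_{\Delta_1}$, the inequalities \eqref{eq:val} give
$$0\le b_x(\Delta_1)\le a_{\Delta_1}(v)/w\le b_x(\Delta)-c'+\epsilon\,v(\Delta)/w.$$
Hence $\Delta_1$ is good when $\epsilon$ is small, and $c'<u$. Near $\Gamma_\Delta$ the divisor $(1-\epsilon)\Delta$ is klt. By Bertini's theorem on a log resolution of $\Delta$, the non-klt locus of $\Delta_1$ is there contained in $Z\cap\operatorname{Supp}\Delta'$. This has smaller dimension than $Z$.
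\end{proof}

\begin{proof}[Proof of Theorem \ref{gonality}]
By Lemma \ref{coords}, some $\rho$ cross-ratios define a dominant map $G\dashrightarrow(\PP^1)^\rho$. A general fiber consists of isolated points of an intersection of $\rho$ divisors of the ample class $2H$. By B\'ezout's inequality, $\irr(W)\le2^\rho H^\rho$.

For the lower bound, put $g'=g-rh$ and $d'=d-(r-1)h$, and let
$$Y=S(g',d',r+h)\ \subset\ X=S(g',d',r).$$
Applying Lemma \ref{special} $h$ times gives $\cgon(W)\ge k$, where $k=\cgon(Y)$. The variety $X$ has dimension $\delta=\rho+h$, and $Y$ is a smooth complete intersection in it of $h$ divisors of class $\xi$. So $K_Y=(K_X+M)|_Y$ for a divisor $M\equiv h\xi$. By Lemma \ref{secant}, $Y$ meets $X^\circ$. We can therefore choose a set $\Gamma\subset Y\cap X^\circ$ of $k$ points with the Cayley--Bacharach property for $K_Y$.

Put $N'=N(m,n-h)$, and suppose that $k<\frac12N'(h/2\delta)^\delta$. Choose a positive rational number $\beta<h/\delta$ with $2^\delta k<\frac12N'\beta^\delta$. By Lemma \ref{degree}, $\xi^j\cdot Z\ge N'/2$ for every $Z\subset X$ of dimension $j\ge1$ that meets $\Gamma$. In particular, by Nakamaye's theorem \cite[10.3.5]{Laz}, we can write $\xi\equiv A_0+F$ with $\mathbb Q$-divisors $A_0$ ample and $F$ effective and disjoint from $\Gamma$.

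As $\beta<1$, the ample divisor $A=\beta(\xi+\epsilon A_0)$ satisfies the hypothesis of Lemma \ref{separate} for any rational $\epsilon>0$. Let $\Delta\equiv\alpha A$ be the divisor given by that lemma, and put
$$\Delta^+=\Delta+\alpha\beta\epsilon F\equiv\alpha\beta(1+\epsilon)\,\xi.$$
For small $\epsilon$ and $\eta$ the coefficient of $\xi$ is less than $h$, so $M-\Delta^+$ is nef and big. By Nadel vanishing \cite[9.4.8]{Laz}, every section of $K_X+M$ on the subscheme defined by $\mathcal J(\Delta^+)$ extends to $X$. This subscheme contains $\Gamma$ and has an isolated point $x\in\Gamma$. So some section of $K_X+M$ vanishes on $\Gamma\setminus\{x\}$ but not at $x$. Its restriction to $Y$ contradicts the Cayley--Bacharach property. This proves \eqref{eq:fine}.

It remains to deduce \eqref{eq:gon}. The upper bound follows from Lemma \ref{numbers}. For the lower bound, note that
$$\frac{N(m,n)}{N(m,n-1)}=\prod_{i=0}^{m-1}\frac{mn-i}{n+i}\le m^m.$$
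Take $h=\lceil\rho/m\rceil$, so that $mh\le\rho+m-1$. If $h\ge n$, then $N\le m^{mn}\le m^{\rho+m}$ and there is nothing to prove. Otherwise $N'/2\ge m^{-\rho-m}N$. Moreover $\delta\le2\rho$ and $2\delta/h\le2m+2\le m^3$. So the left side of \eqref{eq:fine} is at least $m^{-7\rho-m}N$.
\end{proof}

\begin{cor}
Fix $r\ge1$ and $\rho\ge1$. As $g\to\infty$, each of $\cgon(W)$, $\irr(W)$ and $\cgen(W)/g$ lies between two positive constant multiples of $(r+1)^gg^{-r(r+2)/2}$.

Along any sequence with $2\le m\le n$, $\rho\ge1$ and $\rho/g\to0$, the three invariants $\cgon(W)$, $\irr(W)$ and $\cgen(W)$ are $N^{1+o(1)}$.
\end{cor}

\begin{proof}
For fixed $m$, Stirling's formula shows that $N$ has order $m^{mn}n^{-(m^2-1)/2}$. This gives the first assertion. For the second, the mean hook length of the rectangle is at most $n$, so $N\ge(mn)!/n^{mn}$. Together with the first estimate for $m=2$, this shows that $\log N\ge c\,g\log m$ along the sequence, for some $c>0$. Since $m\le\sqrt g$, the other factors in \eqref{eq:genus} and \eqref{eq:gon} are $m^{o(g)}$.
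\end{proof}

\begin{ej}
In genus $g=2a\ge6$, the variety $W=W^1_{a+2}(C)$ is a surface, and \eqref{eq:H} gives $H^2=\mathfrak c_{a+1}$. From \eqref{eq:pencils}, and from \eqref{eq:fine} with $h=1$, we obtain
$$\cgen(W)\ge1+\frac{2a(2a-1)}{a+2}\,\mathfrak c_{a-1},\qquad \frac{\mathfrak c_{a-2}}{432}\le\cgon(W)\le\irr(W)\le4\,\mathfrak c_{a+1}.$$
\end{ej}

\begin{rem}\label{open}
The bound $e(Z)\ge N$ is attained whenever $\rho=1$, and the lower bound in \eqref{eq:genus} is attained if also $m=n$. For larger $\rho$, the curves $S(g,d,\rho+r-1)$ cover $W$ and have $e=f^{(n+\rho-1,n,\dots,n)}$. It is natural to ask whether this number gives all three invariants up to a power of $g$, for every $\rho$. We have not proved this. The lower bounds on the class and the genus grow exponentially with the codimension $mn$ for all $\rho$, but the lower bound in \eqref{eq:gon} is empty once $\rho\ge g/8$. The leading constant in the gonality is also left open, even for $\rho=1$.
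\end{rem}

\begin{thebibliography}{BDELU17}

\bibitem[ACT22]{ACT}
D.~Anderson, L.~Chen, and N.~Tarasca.
\emph{K-classes of Brill--Noether loci and a determinantal formula.}
Int. Math. Res. Not., 2022.

\bibitem[ACGH85]{ACGH}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, and J.~Harris.
\emph{Geometry of algebraic curves. Vol. I.}
Springer, 1985.

\bibitem[BDELU17]{BDELU}
F.~Bastianelli, P.~De Poi, L.~Ein, R.~Lazarsfeld, and B.~Ullery.
\emph{Measures of irrationality for hypersurfaces of large degree.}
Compos. Math. 153, 2017.

\bibitem[BP22]{BP}
F.~Bastianelli and N.~Picoco.
\emph{Covering gonality of symmetric products of curves and Cayley--Bacharach condition on Grassmannians.}
arXiv:2208.00990.

\bibitem[CLT14]{CLT}
A.~Castorena, A.~L\'opez Mart\'in, and M.~Teixidor i Bigas.
\emph{Invariants of the Brill--Noether curve.}
arXiv:1403.7489.

\bibitem[CLPT18]{CLPT}
M.~Chan, A.~L\'opez Mart\'in, N.~Pflueger, and M.~Teixidor i Bigas.
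\emph{Genera of Brill--Noether curves and staircase paths in Young tableaux.}
Trans. Amer. Math. Soc. 370, 2018.

\bibitem[COP19]{COP}
M.~Chan, B.~Osserman, and N.~Pflueger.
\emph{The Gieseker--Petri theorem and imposed ramification.}
Bull. Lond. Math. Soc. 51, 2019.

\bibitem[CP21]{CP}
M.~Chan and N.~Pflueger.
\emph{Euler characteristics of Brill--Noether varieties.}
Trans. Amer. Math. Soc. 374, 2021.

\bibitem[CCZ24]{CCZ}
N.~Chen, B.~Church, and J.~Zhao.
\emph{Curves on complete intersections and measures of irrationality.}
arXiv:2406.12101.

\bibitem[EH86]{EH86}
D.~Eisenbud and J.~Harris.
\emph{Limit linear series: basic theory.}
Invent. Math. 85, 337--371, 1986.

\bibitem[EH87]{EH87}
D.~Eisenbud and J.~Harris.
\emph{The Kodaira dimension of the moduli space of curves of genus $\ge23$.}
Invent. Math. 90, 359--387, 1987.

\bibitem[GL21]{GL}
L.~Ghidelli and J.~Lacini.
\emph{Logarithmic bounds on Fujita's conjecture.}
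arXiv:2107.11705.

\bibitem[HT84]{HT}
J.~Harris and L.~Tu.
\emph{Chern numbers of kernel and cokernel bundles.}
Invent. Math. 75, 467--475, 1984.

\bibitem[Hel97]{Hel}
S.~Helmke.
\emph{On Fujita's conjecture.}
Duke Math. J. 88, 201--216, 1997.

\bibitem[JM08]{JM}
S.-Y.~Jow and E.~Miller.
\emph{Multiplier ideals of sums via cellular resolutions.}
Math. Res. Lett. 15, 2008.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld.
\emph{Positivity in algebraic geometry II.}
Springer, 2004.

\bibitem[MR26]{MR}
F.~Moretti and A.~Rojas.
\emph{Picard bundles and the degree of irrationality of Jacobians and Pryms.}
arXiv:2605.18469.

\bibitem[Oss19]{Oss}
B.~Osserman.
\emph{Connectedness of Brill--Noether loci via degenerations.}
Int. Math. Res. Not., 2019.

\bibitem[Pfl21]{Pfl}
N.~Pflueger.
\emph{Versality of Brill--Noether flags and degeneracy loci of twice-marked curves.}
arXiv:2103.10969.

\bibitem[Pir85]{Pir}
G.~P.~Pirola.
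\emph{Chern character of degeneracy loci and curves of special divisors.}
Ann. Mat. Pura Appl. 142, 77--90, 1985.

\end{thebibliography}

\end{document}
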